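# Normality of countably meet-continuous lattices without coordinatization

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Wehrung proved that every conditionally $\aleph_0$-meet-continuous, relatively complemented modular lattice is *normal*: in each closed interval, independent projective elements are perspective. His proof rests on the von Neumann–Jónsson Coordinatization Theorem and on the theory of $n$-distributive lattices. We give a short proof from the axioms. It decomposes an element with respect to a partial automorphism, and shows that any two projective elements split into countably many perspective pieces. We then recover the uniqueness of the normal equivalence and the countable completeness of the dimension monoid.

## Introduction

The subject of this note is the theorem on which F. Wehrung bases the dimension theory of countably continuous lattices, see [10, Theorem 12.18]. Write $\sim$ for perspectivity and $\approx$ for its transitive closure, projectivity. A complemented modular lattice is *normal* if

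$$a\approx b\ \text{ and }\ a\wedge b=0\quad\Longrightarrow\quad a\sim b .$$

A relatively complemented modular lattice is normal if all its closed intervals are.

> **Main Theorem.** *Every conditionally $\aleph_0$-meet-continuous, relatively complemented modular lattice is normal.*

**Earlier work.** I. Halperin [2] proved that perspectivity is transitive when countable meet-continuity and countable join-continuity both hold. Halperin and J. von Neumann [3] obtained normality from unrestricted meet-continuity. Some hypothesis is needed, as an example due to C. Herrmann shows, see [10, Section 10.4].

The only proof of the Main Theorem known to us is Wehrung's. It introduces a neutral ideal, the normal kernel, and uses B. Jónsson's Coordinatization Theorem [7] to show that this ideal contains every homogeneous sequence of length four. By results of A. P. Huhn and R. Freese on diamonds, the quotient is $3$-distributive. A separate study of the index in dimension monoids shows that perspectivity is transitive in the quotient, and continuity is used to lift perspectivities back. Herrmann [4] has simplified the proof of the Coordinatization Theorem, but his argument still passes through embeddings into projective spaces.

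**The method.** We use none of these tools. A configuration $a\sim c\sim b$ determines an isomorphism $F$ between two principal ideals of $[0,c]$. Call an element *wandering* if it is disjoint from its image under $F$. A wandering element yields an independent triple, and on independent triples perspectivity is transitive. Now take complements of the domain and of the range of $F$, and close them under $F$ and $F^{-1}$. The point is that *each step of this closure adds a wandering element*. What remains is matched by a single perspectivity, with axis $c$.

Two ingredients are borrowed. The preliminary reduction in Proposition 3.2, and the use of $c$ as an axis, come from Jónsson's [7, Lemma 1.4], as presented in [10, Lemma 11.7]. Closure under a map and its inverse in $\omega$ steps occurs, for a different map, at the end of Wehrung's proof. The word "wandering" is taken from the decompositions of Hopf and Wold. Partial isomorphisms also appear in Herrmann's work [5], where perspectivity of a disjoint domain and range is taken as an axiom.

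The proof of the Main Theorem occupies Sections 1–3 and is self-contained. Sections 4 and 5 derive the normal equivalence and the completeness theorems of [10, Chapter 13]. Those two sections adapt known arguments, which we credit and give in full.

## Notation and terminology

We denote by $\omega$ the set of natural numbers. A lattice is *$\aleph_0$-meet-continuous* if every increasing sequence $\langle b_n\mid n\in\omega\rangle$ has a join, and

$$a\wedge\bigvee_n b_n=\bigvee_n(a\wedge b_n)\qquad\text{for all }a.$$

It is *conditionally* so if each closed interval has this property. Join-continuity is defined dually. Elements $a$ and $b$ are *perspective* if $a\wedge s=b\wedge s$ and $a\vee s=b\vee s$ for some $s$.

*Unless stated otherwise, $L$ is an $\aleph_0$-meet-continuous complemented modular lattice, and all elements belong to $L$.*

We write $x\oplus y$ for $x\vee y$ when $x\wedge y=0$. For $x\le y$, a *complement of $x$ in $y$* is an element $z$ with $x\oplus z=y$; one always exists. We shall often use the following observation:

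$$\text{if }z\text{ is a complement of }x\wedge y\text{ in }y,\text{ then }x\oplus z=x\vee y.\tag{0.1}$$

The partial operation $\oplus$ is commutative and associative. Indeed, if $(x\oplus y)\oplus z$ is defined, then modularity gives $x\wedge(y\vee z)=x\wedge(x\vee y)\wedge(y\vee z)=x\wedge y=0$.

A countable family $\langle x_i\mid i\in I\rangle$ is *independent* if all its finite subsums are defined. Its join is then written $\bigoplus_i x_i$. The terms of such a sum may be shrunk, or split into further independent sums. They may also be grouped arbitrarily: by continuity, applied twice, the joins over two disjoint subsets of $I$ have meet $0$.

## 1. Basic properties of perspectivity

The three lemmas of this section are classical, see [8, Part I].

**Lemma 1.1.**

(i) *If $a\sim b$, then $a\oplus s=b\oplus s=a\vee b$ for some $s$.*

(ii) *If $a\oplus s=b\oplus s$, then there is an isomorphism $S\colon[0,a]\to[0,b]$ such that $x\oplus s=Sx\oplus s$ for all $x\le a$. In particular, $x\sim Sx$, and $Sx=x$ for $x\le a\wedge b$.*

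*Proof.* (i) Let $t$ witness $a\sim b$, and put $t'=t\wedge(a\vee b)$. Then $a\wedge t'=b\wedge t'$ and, by modularity, $a\vee t'=b\vee t'=a\vee b$. Take for $s$ a complement of $a\wedge t'$ in $t'$, and apply (0.1).

(ii) By modularity, joining with $s$ maps each of $[0,a]$ and $[0,b]$ isomorphically onto $[s,a\vee s]$. Compose the first map with the inverse of the second. $\square$

We call $S$ a *perspective isomorphism*. Like any isomorphism between principal ideals, it preserves countable joins and independence.

**Lemma 1.2.** *If $\langle a,c,b\rangle$ is independent and $a\sim c\sim b$, then $a\sim b$.*

*Proof.* Choose $s$ and $t$ with $a\oplus s=c\oplus s=a\oplus c$ and $c\oplus t=b\oplus t=c\oplus b$. Then

$$a\oplus s\oplus t=a\oplus c\oplus t=a\oplus c\oplus b=s\oplus c\oplus b=b\oplus s\oplus t.\qquad\square$$

**Lemma 1.3.** *Let $a=\bigoplus_n a_n$ and $b=\bigoplus_n b_n$. If $a\wedge b=0$ and $a_n\sim b_n$ for all $n$, then $a\sim b$.*

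*Proof.* Choose $s_n$ with $a_n\oplus s_n=b_n\oplus s_n=a_n\oplus b_n$. Then

$$a\oplus b=\bigoplus_n(a_n\oplus s_n)=a\oplus\bigoplus_n s_n,$$

and likewise $a\oplus b=b\oplus\bigoplus_n s_n$. $\square$

## 2. Wandering elements

In this section we fix elements $p,q\le c$ and an arbitrary lattice isomorphism $F\colon[0,p]\to[0,q]$.

**Definition 2.1.** An element $w\le c$ is *wandering* if $w\wedge F(w\wedge p)=0$.

**Lemma 2.2.** *There are an element $r\le p$ and wandering elements $w_n$ (for $n\in\omega$) such that*

$$c=r\oplus\bigoplus_n w_n=Fr\oplus\bigoplus_n w_n .$$

*Proof.* Put $e_0=0$ and $e_{n+1}=e_n\vee t_n$, where

$$t_n=\begin{cases}
\text{a complement of }p\text{ in }c,&\text{if }n=0,\\
\text{a complement of }q\text{ in }c,&\text{if }n=1,\\
F(e_n\wedge p),&\text{if }n\ge2\text{ is even},\\
F^{-1}(e_n\wedge q),&\text{if }n\ge3\text{ is odd}.
\end{cases}$$

By (0.1), there is $w_n\le t_n$ with $e_{n+1}=e_n\oplus w_n$. Put $e=\bigvee_n e_n=\bigoplus_n w_n$.

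**Claim 1.** *Every $w_n$ is wandering.*

*Proof of Claim.* For $n=0$ and $n=1$, this follows from $w_0\wedge p=0$ and $w_1\wedge q=0$. If $n\ge2$ is even, then

$$w_n\wedge F(w_n\wedge p)\le F(e_n\wedge p)\wedge F(w_n\wedge p)=F(e_n\wedge w_n\wedge p)=0 .$$

If $n\ge3$ is odd, then $w_n\le p$ and $Fw_n\le e_n$, so $w_n\wedge Fw_n=0$. $\square$ Claim 1.

By continuity,

$$F(e\wedge p)=\bigvee_{n\ge1}F(e_{2n}\wedge p)\le e\wedge q,$$

and similarly $F^{-1}(e\wedge q)\le e\wedge p$. Hence $F(e\wedge p)=e\wedge q$.

Let $r$ be a complement of $e\wedge p$ in $p$. Then $Fr$ is a complement of $e\wedge q$ in $q$. Since $t_0,t_1\le e$, it follows from (0.1) that $e\oplus r=e\vee p=c$ and $e\oplus Fr=e\vee q=c$. $\square$

## 3. Normality

We shall apply Lemma 2.2 to a chain of two perspectivities. Longer chains are then handled by induction.

**Definition 3.1.** We write $a\simeq_\omega b$ if there are decompositions $a=\bigoplus_{n\in\omega}a_n$ and $b=\bigoplus_{n\in\omega}b_n$ with $a_n\sim b_n$ for all $n$.

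This relation contains $\sim$. By reindexing, it is *countably additive*: if $a_n\simeq_\omega b_n$ for all $n$ and both sequences are independent, then $\bigoplus_n a_n\simeq_\omega\bigoplus_n b_n$.

**Proposition 3.2.** *If $a\sim c\sim b$, then $a\simeq_\omega b$.*

*Proof.* Let $S\colon[0,c]\to[0,a]$ and $T\colon[0,c]\to[0,b]$ be perspective isomorphisms. Write $c=c_0\oplus c_1\oplus c_2$, where

$$c_0=a\wedge c,\qquad c_1\le b\wedge c,\qquad c_0\oplus c_1=(a\wedge c)\vee(b\wedge c).$$

Then $Sc_0=c_0\sim Tc_0$ and $Sc_1\sim c_1=Tc_1$, so it suffices to prove that $Sc_2\simeq_\omega Tc_2$. As $c_2$ is disjoint from both $a$ and $b$, we may replace $\langle a,c,b\rangle$ by $\langle Sc_2,c_2,Tc_2\rangle$. Thus we assume that $a\wedge c=b\wedge c=0$.

Now the rules

$$\sigma x=Sx\oplus c,\qquad\tau x=Tx\oplus c$$

define isomorphisms from $[0,c]$ onto $[c,a\vee c]$ and $[c,b\vee c]$, respectively. Define $p,q\le c$ by

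$$\sigma p=\tau q=(a\vee c)\wedge(b\vee c),$$

and let $F\colon[0,p]\to[0,q]$ be the isomorphism given by $Fx=\tau^{-1}\sigma x$.

**Claim 1.** *If $w$ is wandering for $F$, then $Sw\sim Tw$.*

*Proof of Claim.* Since $\sigma w\wedge\tau w\le\sigma p$, we have

$$\sigma w\wedge\tau w=\sigma(w\wedge p)\wedge\tau w=\tau\bigl(F(w\wedge p)\wedge w\bigr)=\tau 0=c .$$

Hence $(Sw\oplus c)\wedge Tw\le c\wedge Tw=0$. So $\langle Sw,c,Tw\rangle$ is independent, and therefore so is $\langle Sw,w,Tw\rangle$. As $Sw\sim w\sim Tw$, Lemma 1.2 applies. $\square$ Claim 1.

Take $r$ and the $w_n$ from Lemma 2.2. Applying $S$ to the first decomposition of $c$ and $T$ to the second, we obtain

$$a=Sr\oplus\bigoplus_n Sw_n,\qquad b=TFr\oplus\bigoplus_n Tw_n .$$

Here $Sw_n\sim Tw_n$ by Claim 1. Finally, $Sr\oplus c=\sigma r=\tau Fr=TFr\oplus c$, so $Sr\sim TFr$. $\square$

**Theorem 3.3.** *If $a\approx b$, then $a\simeq_\omega b$.*

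*Proof.* By induction on the length of a chain of perspectivities, it suffices to show that $a\simeq_\omega c\sim b$ implies $a\simeq_\omega b$. Write $a=\bigoplus_n a_n$ and $c=\bigoplus_n c_n$ with $a_n\sim c_n$. Let $T\colon[0,c]\to[0,b]$ be a perspective isomorphism. Then $b=\bigoplus_n Tc_n$ and $a_n\sim c_n\sim Tc_n$. By Proposition 3.2, $a_n\simeq_\omega Tc_n$ for all $n$, whence $a\simeq_\omega b$. $\square$

*Proof of the Main Theorem.* Each closed interval of the given lattice is complemented, modular and $\aleph_0$-meet-continuous. In such an interval, let $a\approx b$ and $a\wedge b=0$. Then $a\simeq_\omega b$ by Theorem 3.3, and so $a\sim b$ by Lemma 1.3. $\square$

## 4. The normal equivalence

Normality has a second formulation in [10, Definition 10.1], namely the existence of a *normal equivalence*. This is an equivalence relation $\equiv$ with the following properties.

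- (E1) It is *additive* and *refining*. That is, $x_0\equiv y_0$ and $x_1\equiv y_1$ imply $x_0\oplus x_1\equiv y_0\oplus y_1$ when both sums are defined; and if $y\equiv x_0\oplus x_1$, then $y=y_0\oplus y_1$ for some $y_i\equiv x_i$.
- (E2) It contains $\sim$.
- (E3) If $x\equiv y$ and $x\wedge y=0$, then $x\sim y$.

We shall see that $\simeq_\omega$ is such a relation, and that it is the only one. We start with the Schreier refinement argument, in the form given in [10, Lemma 12.17].

**Lemma 4.1.** *If $\bigoplus_m x_m=\bigoplus_n y_n$, then there are decompositions $x_m=\bigoplus_n x_{mn}$ and $y_n=\bigoplus_m y_{mn}$ with $x_{mn}\approx y_{mn}$ for all $m,n$.*

*Proof.* Put $\bar x_m=\bigoplus_{i<m}x_i$, $\bar y_n=\bigoplus_{j<n}y_j$ and $d_{mn}=\bar x_{m+1}\wedge\bar y_{n+1}$. Let $z_{mn}$ be a complement in $d_{mn}$ of

$$h_{mn}=(\bar x_m\wedge\bar y_{n+1})\vee(\bar x_{m+1}\wedge\bar y_n).$$

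Fix $m$, and put $g_n=\bar x_m\vee(\bar x_{m+1}\wedge\bar y_n)$. Then $g_n\vee d_{mn}=g_{n+1}$ and, by modularity, $g_n\wedge d_{mn}=h_{mn}$. Thus $g_{n+1}=g_n\oplus z_{mn}$. Since $g_0=\bar x_m$ and $\bigvee_n g_n=\bar x_{m+1}$, we get

$$\bar x_m\oplus\bigoplus_n z_{mn}=\bar x_m\oplus x_m .$$

By Lemma 1.1, $x_m=\bigoplus_n x_{mn}$ with $x_{mn}\sim z_{mn}$. Symmetrically, $y_n=\bigoplus_m y_{mn}$ with $y_{mn}\sim z_{mn}$. $\square$

Padding with zeros gives the same statement for finite sums.

**Proposition 4.2.** *The relation $\simeq_\omega$ is a normal equivalence. Furthermore, if $a\simeq_\omega\bigoplus_n y_n$, then $a=\bigoplus_n a'_n$ for some $a'_n\simeq_\omega y_n$.*

*Proof.* Write $a=\bigoplus_m a_m$ and $\bigoplus_n y_n=\bigoplus_m x_m$ with $a_m\sim x_m$. Lemmas 4.1 and 1.1 give decompositions $a_m=\bigoplus_n a_{mn}$ and $y_n=\bigoplus_m y_{mn}$ with $a_{mn}\approx y_{mn}$. By Theorem 3.3, the elements $a'_n=\bigoplus_m a_{mn}$ satisfy $a'_n\simeq_\omega y_n$.

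Suppose in addition that $b=\bigoplus_n b_n$ with $b_n\sim y_n$. Then $b_n=\bigoplus_m b_{mn}$ with $b_{mn}\sim y_{mn}$. Hence $a_{mn}\simeq_\omega b_{mn}$ by Theorem 3.3, and $a\simeq_\omega b$. This proves transitivity. Condition (E3) is Lemma 1.3, and the remaining conditions are immediate. $\square$

The next result is [10, Theorem 13.2]. As there, the argument follows K. R. Goodearl [1].

**Theorem 4.3.** *Let $\equiv$ be a normal equivalence on $L$. Then $a\equiv b$ if and only if $a=x_0\oplus x_1$ and $b=y_0\oplus y_1$ with $x_0\sim y_0$ and $x_1\sim y_1$. In particular, $\equiv$ equals $\simeq_\omega$.*

*Proof.* The condition is sufficient by (E1) and (E2). Conversely, let $a\equiv b$. Put $c_0=a\wedge b$, and write $a=a_0\oplus c_0$ and $b=b_0\oplus c_0$. The triple $\langle a_0,b_0,c_0\rangle$ is independent.

Suppose that $a_n\le a_0$, $b_n\le b_0$ and $c_n\le c_0$ satisfy $a_n\oplus c_n\equiv b_n\oplus c_n$. By (E1), (E2) and Lemma 4.1, there are decompositions

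$$a_n=a'_n\oplus a_{n+1},\qquad b_n=b'_n\oplus b_{n+1},\qquad c_n=u\oplus u'=v\oplus v'$$

with $a'_n\equiv b'_n$, $a_{n+1}\equiv u$, $b_{n+1}\equiv v$ and $u'\equiv v'$. Let $\langle t_n,c_{n+1}\rangle$ be $\langle u,u'\rangle$ for even $n$, and $\langle v,v'\rangle$ for odd $n$. Then $a_{n+1}\oplus c_{n+1}\equiv c_n\equiv b_{n+1}\oplus c_{n+1}$, so the construction continues. The $t_n$ are independent and lie below $c_0$.

Write $a_0=a''\oplus\bigoplus_n a'_n$ and $b_0=b''\oplus\bigoplus_n b'_n$. The elements $a_{n+1}$ and $a''\oplus\bigoplus_{k>n}a'_k$ have a common complement in $a_0$. Hence $a''$ is equivalent to an element below $a_{n+1}$. The same holds for $b''$ and $b_{n+1}$. After shrinking the $t_n$, we may therefore assume that $t_n\equiv a''$ for even $n$ and $t_n\equiv b''$ for odd $n$. Put

$$d_0=\bigoplus_n(t_{4n}\oplus t_{4n+1}),\qquad d_1=\bigoplus_n(t_{4n+2}\oplus t_{4n+3}),$$

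and write $c_0=d_0\oplus d_1\oplus d$.

Each of $d_0$, $d_1$, $a''\oplus d_0$ and $b''\oplus d_1$ is a sum of $\aleph_0$ terms equivalent to $a''$ and $\aleph_0$ terms equivalent to $b''$. Match these terms, and match $a'_n$ with $b'_n$. Then (E3) and Lemma 1.3 give

$$a_0\oplus d_0\sim b_0\oplus d_1\qquad\text{and}\qquad d_1\sim d_0 .$$

The second perspectivity has a witness below $d_0\oplus d_1$, which also witnesses $d_1\oplus d\sim d_0\oplus d$. The required decompositions are

$$a=(a_0\oplus d_0)\oplus(d_1\oplus d),\qquad b=(b_0\oplus d_1)\oplus(d_0\oplus d).\qquad\square$$

## 5. The dimension monoid

The *dimension monoid* $\operatorname{Dim}K$ of a lattice $K$ is the commutative monoid with generators $\Delta(a,b)$, for $a\le b$, and relations

$$\Delta(a,a)=0,\qquad\Delta(a,c)=\Delta(a,b)+\Delta(b,c)\quad(a\le b\le c),\qquad\Delta(a,a\vee b)=\Delta(a\wedge b,b).$$

We write $\Delta(x)$ for $\Delta(0,x)$.

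A *generalized cardinal algebra* (GCA), in the sense of A. Tarski [9], is a set with partial operations $+$ and $\sum_{n\in\omega}$ satisfying the following axioms.

- (G1) If $\sum_n\alpha_n$ is defined, then it equals $\alpha_0+\sum_n\alpha_{n+1}$.
- (G2) If $\sum_n(\alpha_n+\beta_n)$ is defined, then it equals $\sum_n\alpha_n+\sum_n\beta_n$.
- (G3) There is a neutral element $0$ for $+$.
- (G4) If $\alpha+\beta=\sum_n\gamma_n$, then $\alpha=\sum_n\alpha_n$ and $\beta=\sum_n\beta_n$ for some $\alpha_n,\beta_n$ with $\alpha_n+\beta_n=\gamma_n$.
- (G5) If $\alpha_n=\beta_n+\alpha_{n+1}$ for all $n$, then there is $\alpha$ with $\alpha_n=\alpha+\sum_k\beta_{n+k}$ for all $n$.

It is a *cardinal algebra* if both operations are total. We need two facts from [9].

- A cardinal algebra is a commutative monoid in which any two equal finite sums have a common refinement. It is partially ordered by $\alpha\le\alpha+\beta$, and each infinite sum is the supremum of its partial sums.
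- The GCAs are exactly the nonempty lower subsets of cardinal algebras, with the induced operations [9, Section 7].

We can now recover [10, Propositions 13.9 and 13.10, Theorem 13.11].

**Theorem 5.1.** *The monoid $\operatorname{Dim}L$ is a GCA, and $\Delta(a)=\Delta(b)$ if and only if $a\simeq_\omega b$. Furthermore, $\Delta(\bigoplus_n a_n)=\sum_n\Delta(a_n)$ for independent sequences, and $\Delta(\bigvee_n a_n)=\bigvee_n\Delta(a_n)$ for increasing sequences.*

*Proof.* Let $U$ be the set of $\simeq_\omega$-classes $[a]$. Define finite and countable sums in $U$ by adding independent representatives, when these exist. By Proposition 4.2, the sums are well defined, and every decomposition of $[a]$ comes from a decomposition of $a$.

Axioms (G1)–(G3) follow by splitting and grouping terms. Axiom (G4) follows from Lemma 4.1 and Theorem 3.3. For (G5), choose successively representatives with $a_n=b_n\oplus a_{n+1}$, and write $a_0=a\oplus\bigoplus_k b_k$. Then $a_n$ and $a\oplus\bigoplus_{k\ge n}b_k$ have a common complement in $a_0$, so $\alpha=[a]$ is as required. Thus $U$ is a lower subset of a cardinal algebra $C$.

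The defining relations give $\Delta(a,a\oplus x)=\Delta(x)$. So the elements $\Delta(x)$ generate $\operatorname{Dim}L$, the map $\Delta$ is finitely additive, and it agrees on perspective elements. By Theorem 4.3, $\Delta$ is constant on $\simeq_\omega$-classes. Conversely, the rule $\varphi(\Delta(a,a\oplus x))=[x]$ is well defined, and it respects the defining relations by associativity and (0.1). It therefore gives a homomorphism $\varphi\colon\operatorname{Dim}L\to C$.

Suppose that $\sum_{i<m}[a_i]=\sum_{j<n}[b_j]$. A common refinement in $C$ has its entries in $U$, so it yields decompositions

$$a_i=\bigoplus_j a_{ij},\qquad b_j=\bigoplus_i b_{ij},\qquad a_{ij}\simeq_\omega b_{ij}.\tag{5.1}$$

Hence $\sum_i\Delta(a_i)=\sum_j\Delta(b_j)$, and $\varphi$ is one-to-one. Its range consists of the finite sums of elements of $U$, and by refinement this is a lower subset of $C$.

This proves every assertion but the last. For the last, write the increasing sequence as the sequence of partial sums of an independent one. $\square$

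**Corollary 5.2.** *Let $K$ be a relatively complemented modular lattice that is conditionally $\aleph_0$-meet-continuous or conditionally $\aleph_0$-join-continuous. Then $\operatorname{Dim}K$ is a GCA.*

*Proof.* The defining relations are self-dual, so it suffices to treat the meet-continuous case. The monoid $\operatorname{Dim}K$ is the direct limit of the dimension monoids of the closed intervals of $K$.

Consider an interval $[u,v]$ inside a larger interval $L=[0,1]$, and write $v=u\oplus v'$. The isomorphism $x\mapsto u\oplus x$ identifies the transition map with the natural map $\operatorname{Dim}[0,v']\to\operatorname{Dim}L$. For elements below $v'$, the relation $\simeq_\omega$ is the same in $[0,v']$ as in $L$, by Lemma 1.1(i). So this map is one-to-one, by (5.1). By refinement, its range is a lower subset.

Thus $\operatorname{Dim}K$ is a directed union of lower subsets that are GCAs. Their infinite sums agree, being suprema of partial sums. Each instance of (G1)–(G5) involves only elements below a single element, so it holds in the union. $\square$

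## 6. Problems and comments

Coordinatization is also used in [10] to prove normality results that assume no continuity, for instance for simple lattices. Our argument needs the join of the sequence $\langle e_n\rangle$ in Lemma 2.2, and does not cover those results.

**Problem.** Can one prove without coordinatization that every simple complemented modular lattice is normal?

For background on the regular rings to which the results of Sections 4 and 5 apply, see [1, 6].
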